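# A short proof of the classification of non-classical algebraic solutions of irregular Garnier systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diarra and Loray proved that irregular Garnier systems of rank $N>1$ have exactly three non-classical algebraic solutions. Their proof rests on a structure theorem for flat connections on projective manifolds, followed by a classification of ramified covers. We give a direct proof from the classical theory of linear differential equations in one variable. We multiply all irregular times by $t$ and read the monodromy data from the Stokes phenomenon at $t=\infty$. A single inequality then gives the list.

## 1. Introduction

An irregular Garnier system describes the isomonodromic deformations of a rank two linear system on $\mathbb P^1$ with at least one irregular pole. Each pole has an irregularity $\kappa_i\in\frac12\mathbb Z_{\ge0}$ and an exponent $\theta_i$. The *rank* of the Garnier system is
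$$N=\sum_i(\lceil\kappa_i\rceil+1)-3 .$$
A solution is *classical* if the differential Galois group of the linear system is diagonal or dihedral.

**Theorem 1** (Diarra–Loray [DL]). *Up to isomorphism, irregular Garnier systems of rank $N>1$ have exactly three non-classical algebraic solutions. Their formal data $\binom{\kappa_i}{\theta_i}$ are*
$$\begin{pmatrix}0&1&1\\ \frac13&0&1\end{pmatrix},\qquad \begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&1&1\\0&0&1\end{pmatrix}.$$
*They have Galois group $\mathrm{SL}_2(\mathbb C)$ and are pull-backs of*
$$\mathcal E:\qquad (z\partial_z)^2w=\Big(\frac z4+\frac1{36}\Big)w .$$

After a rescaling and a twist, $\mathcal E$ is the equation $u''+\frac{2}{3z}u'-\frac1zu=0$ of [DL].

**Previous work.** The only proof I know is the original one, which has two parts.

1. The structure theorem of Loray, Pereira and Touzet [LPT] shows that a non-classical algebraic solution is pulled back from a curve. Its proof uses reduction of singularities of Riccati foliations, the Hodge index theorem, and fibration theorems of Totaro and Neeman.
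2. The covers are classified by scattering ramification points and poles, reducing to Diarra's logarithmic classification [D], and undoing both deformations.

The second solution had been found earlier by Kawamuko (see [DL]). Komyo [K] wrote the third in Hamiltonian coordinates. For $N=1$, Ohyama and Okumura [OO] studied the pull-back property using the known list of algebraic Painlevé solutions.

**What is new.** The proof below uses neither part. Proposition 2, a local statement at one end of one curve in the space of times, attaches to a non-classical solution a rational function $\phi$ of known degree. The zeros of $\phi$ away from the poles of the system are at least triple. Counting them gives inequality (3), and the theorem follows. No base curve or base equation has to be classified. Existence and uniqueness reduce to polynomial interpolation.

Counting parameters of covers is an idea from the pull-back method of Doran, Kitaev and Diarra. Encoding Stokes data by recessive solutions follows Sibuya. Using the deformation equation to compute the monodromy of a known solution is also familiar; see for example [BMS]. The separate list of classical solutions of rank 2 in [DL] is not discussed here.

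## 2. Conventions and classical facts

A *system* is an equation $\partial_xy=A(x)y$, where $A$ is a rational traceless $2\times2$ matrix and $A\,dx$ is holomorphic on $\mathbb P^1$ outside $S=\{p_1,\dots,p_n\}\subset\mathbb C$. Each $p_i$ is either regular singular with non-scalar local monodromy ($\kappa_i=0$), or irregular with exponential factors $e^{\pm q_i}$, where
$$q_i=\sum_{0\le l<\kappa_i}c_{il}(x-p_i)^{l-\kappa_i},\qquad c_{i0}\ne0 .$$
These are the local types allowed in the moduli spaces of [DL]. Apparent poles are treated in §5. For integral $\kappa_i$, the formal monodromy has eigenvalues $e^{\pm\sqrt{-1}\,\pi\theta_i}$.

Two systems are *equivalent* if they are related by $y\mapsto(\det g)^{-1/2}gy$ with $g\in\mathrm{GL}_2(\mathbb C(x))$. These are the bundle transformations of [DL]. They can shift the $\theta_i$ by any integers with even sum.

The *time* of a system is $(p,q)=(p_i,c_{il})$. Put $\nu=\sum\lceil\kappa_i\rceil$. The space $\mathcal T$ of times has dimension $n+\nu=N+3$.

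Besides cyclic vectors and the formal reduction of Hukuhara–Turrittin, we use three standard facts; see [S] and [PS].

**(A) Asymptotics.** Suppose that a rank two equation has exponential factors $\exp(\pm(c\zeta^{-\kappa}+\cdots))$ at $\zeta=0$, with $c\neq0$ and $\kappa>0$. On the universal cover consider the sectors
$$|\arg(c^2\zeta^{-2\kappa})-2\pi j|<\pi,\qquad j\in\mathbb Z .$$
Each has a *recessive line* of solutions. Along each ray of the sector, these solutions are $O(\exp(-\varepsilon|\zeta|^{-\kappa}))$ for some $\varepsilon>0$, and all other solutions are unbounded. Consecutive recessive lines are distinct.

The *data* of a system are its projective monodromy together with all its recessive lines. They are a form of the usual monodromy and Stokes data.

**(B) Birkhoff's uniqueness theorem.** Systems with the same time and isomorphic data are equivalent.

**(C) Ramis's density theorem.** The Galois group is generated, as an algebraic group, by the monodromy and the tori fixing two consecutive recessive lines. In particular, a system is classical if and only if its recessive lines all belong to one monodromy-invariant pair of lines.

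A family of systems is *isomonodromic* if its data are locally constant. Equivalently, it extends to a flat connection, rational in $x$ with poles in $S$. The Garnier system is this flatness condition [JMU, H].

We do not divide $\mathcal T$ by Möbius transformations. Thus an *algebraic solution* is an algebraic isomonodromic family over an irreducible variety $T$ whose time map $T\to\mathcal T$ is étale. Two solutions are *isomorphic* if, after relabelling the poles, they have branches over a common open set whose members are equivalent.

**The model equation.** The equation $\mathcal E$ has exponents $\pm\frac16$ at $0$, and solutions asymptotic to $z^{-1/4}e^{\pm\sqrt z}$ at $\infty$. Let $\ell^0_j$ be the line recessive along $\arg z=2\pi j$. The monodromy shifts $j$ by one and has projective order 3. Hence $(\ell_j^0)$ is a 3-periodic sequence of three distinct lines.

Let $\psi$ be a nonconstant rational function. For the pull-back $\psi^*\mathcal E$, the lines $\ell_j=\ell_j^0$ obey two rules, in which $\arg\psi$ is a continuous determination on the universal cover.

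> **(1)** Continuation along a loop $\gamma$ sends $\ell_j$ to $\ell_{j-w}$, where $w$ is the winding number of $\psi\circ\gamma$ about $0$.
>
> **(2)** On a ray tending to a pole of $\psi$ along which $\arg\psi\to2\pi j$, the recessive line is $\ell_j$.

## 3. Proof of the theorem

The following proposition is proved in §4.

**Proposition 2.** *Let $A(x,s)$ be a non-classical isomonodromic family over a punctured disc, with times $(p,tq)$, where $t=s^{-m}$ and $m\ge1$. Suppose that $A$ is rational in $x$ with coefficients meromorphic at $s=0$. Then there is a rational function $\phi(x)$ with the following properties.*

*(a) The poles of $\phi$ are the irregular points $p_i$, and there $\sqrt\phi=\pm q_i+O(1)$.*

*(b) It vanishes at every regular singular $p_i$, and its zeros outside $S$ have order at least 3.*

*(c) If some zero outside $S$ has order exactly 3, then for small $s$ the system $A(\cdot,s)$ is equivalent to $(t^2\phi)^*\mathcal E$.*

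### The bound

Take a non-classical algebraic solution, and a point of $T$ with time $(p,q)$. The orbit $\{(p,tq):t\in\mathbb C^*\}$ lifts to an algebraic curve through this point. Puiseux expansion at $t=\infty$ gives a family as in Proposition 2. So every time in the open image of $T$ comes from a function $\phi$ satisfying (a) and (b).

Let $h$ be the number of distinct zeros of $\phi$ outside $S$. There are finitely many possible patterns of multiplicities. For each pattern, $(p,\phi)$ depends on $n+h+1$ parameters, and by (a) it determines $q$ algebraically, up to signs. Since $\dim\mathcal T=n+\nu$, one of our functions has $h\ge\nu-1$. Fix such a $\phi$.

Let $n_0$, $n_u$, $n_r$ be the numbers of poles with $\kappa_i=0$, $\kappa_i\in\mathbb Z_{>0}$ and $\kappa_i\notin\mathbb Z$ respectively. Counting the poles and zeros of $\phi$ gives
$$2\nu-n_r=\deg\phi\ \ge\ 3h+n_0\ \ge\ 3(\nu-1)+n_0 ,$$
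that is,
$$\nu+n_0+n_r\le3. \tag{3}$$

Therefore $N=\nu+n_0+n_r+n_u-3\le n_u$. If $N>1$, then $n_u\ge2$. Since $\nu\ge n_u+n_r$, inequality (3) forces $n_r=0$ and leaves only
$$(\kappa_i)=(0,1,1),\quad(1,2),\quad(1,1,1).$$
(The type $(1,1)$ has $N=1$.)

In these three cases (3) is an equality. So $\phi$ has $\nu-1\ge1$ triple zeros outside $S$, and a simple zero at the regular singular point if there is one. Thus
$$\phi=\frac{LP^3}{Q^2},\qquad L=\prod_{\kappa_i=0}(x-p_i),\quad Q=\prod_i(x-p_i)^{\kappa_i},\quad \deg P<\nu . \tag{4}$$
The function $t^2\phi$ has the same form. By (c), some member of our solution is equivalent to the pull-back of $\mathcal E$ by a function of the form (4).

### Existence and uniqueness

Fix one of the three types. A function (4) satisfies (a) if and only if, at each irregular $p_i$,
$$P\equiv(Q^2q_i^2/L)^{1/3}\pmod{(x-p_i)^{\kappa_i}}$$
for some choice of cube root. By Hermite interpolation, each time $(p,q)$ and each choice of cube roots give exactly one $P$ of degree less than $\nu$.

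The triples $(p,q,P)$ therefore form a finite étale cover $T_0$ of $\mathcal T$. It is connected, because turning $c_{i0}$ around $0$ permutes the cube roots at $p_i$ cyclically and fixes the others.

Consider the algebraic family $\phi^*\mathcal E$ over $T_0$. Its monodromy at the zeros of $\phi$ outside $S$ is scalar, so these singularities are removed by an equivalence. At a zero of $L$ the monodromy has projective order 3. The family thus has the required type, and its time is $(p,q)$. Its data are locally constant by (1) and (2). By (C), its three recessive lines make the Galois group $\mathrm{SL}_2(\mathbb C)$. So it is a non-classical algebraic solution.

We showed that any non-classical algebraic solution of this type shares a member with this one, up to equivalence. Both are isomonodromic, so (B) makes them equivalent over a neighbourhood of that time. This proves uniqueness.

### The exponents

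Take $P$ generic, and let $p_1$ be irregular. The monodromy of $\phi^*\mathcal E$ at each zero of $P$ is $-I$. Remove it by multiplying the solutions by $\big(P/(x-p_1)^{\nu-1}\big)^{1/2}$.

At the zero of $L$, if present, we get $\theta=\frac13$. At an irregular $p_i$, the factor $\phi^{-1/4}$ gives formal monodromy $(-1)^{\kappa_i}I$. The twist contributes a further sign $(-1)^{\nu-1}$ at $p_1$. So the exponents at the irregular points are integers whose sum is congruent to $2\nu-1$ modulo 2. An equivalence makes them $(0,1)$ or $(0,0,1)$. This proves Theorem 1. ∎

## 4. Proof of Proposition 2

Put $\delta=t\partial_t=-\frac1m s\partial_s$ and $\sigma=\mathrm{diag}(1,-1)$. Let $\mathbb K$ be the algebraically closed field of convergent Puiseux series in $s$. We replace $s$ by a root of itself when needed, which happens finitely many times.

Isomonodromy gives a second equation $\delta y=By$, with $B$ traceless and rational in $x$ with poles in $S$, such that
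$$\delta A-\partial_xB+[A,B]=0 . \tag{5}$$
Once the pole orders of $B$ are bounded, (5) is a finite linear system for its coefficients. It is solvable in an extension of the field of coefficients of $A$, hence in that field. So we may take $B$ meromorphic at $s=0$. We keep the names $A$ and $B$ after changes of frame.

### Step 1. A frame along $s=0$

A cyclic vector over $\mathbb K(x)$ turns $\delta y=By$ into $\delta^2u=f_1\,\delta u+f_0u$. In any frame, $\operatorname{tr}A$ and $\operatorname{tr}B$ are logarithmic derivatives of the determinant of the change of frame. So they have no pole along $s=0$. In particular $f_1$ has none.

Let $2k\ge0$ be the pole order of $f_0$ along $s=0$. In the *reference frame* $(u,s^k\delta u)$ we have
$$B=\begin{pmatrix}0&s^{-k}\\ s^kf_0&f_1-k/m\end{pmatrix}=s^{-k}\big(B_0(x)+O(s)\big).$$
If $k>0$, then $B_0$ is traceless and $\det B_0\not\equiv0$.

### Step 2. A frame at each point $(p,0)$

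**Lemma 3.** *Let $\mathcal O$ be a discrete valuation ring with uniformizer $\varpi$. Let $R\subset\mathcal O$ be a subring containing $\varpi$, such that $\mathrm{GL}_2(R)$ acts transitively on $\mathbb P^1(\mathcal O/\varpi)$. Then every $g\in\mathrm{GL}_2(\mathcal O[1/\varpi])$ factors as $g_1g_2$, with $g_1\in\mathrm{GL}_2(\mathcal O)$ and $g_2\in\mathrm{GL}_2(R[1/\varpi])$.*

*Proof.* Multiply $g$ by a power of $\varpi$ so that its entries lie in $\mathcal O$. If it is singular modulo $\varpi$, multiply it on the right by an element of $\mathrm{GL}_2(R)$ to make its first column divisible by $\varpi$. Dividing that column by $\varpi$ lowers the valuation of the determinant. Repeat. ∎

We first control the poles along $x=p$.

*If $p\notin S$*, let $\eta$ be a local coordinate at $p$. The connection has no pole along $\eta=0$.

*If $p$ is regular singular*, let $\eta=x-p$. Formal reduction over $\mathbb K((\eta))$ gives $\eta\partial_\eta y=\Theta y$, where $\Theta$ is a matrix over $\mathbb K$ whose eigenvalues do not differ by a nonzero integer. Flatness reads $\eta\partial_\eta B=[\Theta,B]+\delta\Theta$. Comparing coefficients shows that $B$ is independent of $\eta$. In particular,
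$$B\text{ has no pole along }\eta=0. \tag{6}$$

*If $p=p_i$ is irregular*, put $d=2\kappa_i$. On the local double cover branched at $p$, choose the coordinate $\eta$ so that $q_i=\eta^{-d}$. Put
$$D=\tfrac1d\,\eta\partial_\eta,\qquad v=\delta+D,\qquad\text{so that}\quad v(t\eta^{-d})=0 .$$
Write $vy=Cy$. Formal reduction over $\mathbb K((\eta))$ gives $Dy=\Lambda y$, where $\Lambda=-t\eta^{-d}\sigma+\Theta$ and $\Theta$ is diagonal over $\mathbb K$.

Flatness reads $DC=[\Lambda,C]+\delta\Theta$. Comparing pole orders shows that the off-diagonal entries of $C$ vanish. The diagonal entries are then independent of $\eta$. Since $B=C-\Lambda$,
$$C\text{ and }\eta^dB\text{ have no pole along }\eta=0,\quad\text{and}\quad \eta^dB|_{\eta=0}\text{ has eigenvalues }\pm t. \tag{7}$$

Properties (6) and (7) are invariant under $\mathrm{GL}_2(\mathbb K[[\eta]])$. By Lemma 3 for $\mathbb K[\eta]\subset\mathbb K[[\eta]]$, they can be achieved by a change of frame in $\mathrm{GL}_2(\mathbb K[\eta,\eta^{-1}])$. The matrices then have entries in $R[1/(\eta s)]$, where $R=\mathbb C\{\eta,s\}$.

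Now, for any $p$, apply Lemma 3 with $R\subset R_{(s)}$ to the change from this frame to the reference frame. The factor $g_2\in\mathrm{GL}_2(R[1/s])$ produces what we call the *local frame* at $p$. In it the matrices have poles only on $\eta s=0$, and the above properties along $\eta=0$ still hold. It differs from the reference frame by $g_1\in\mathrm{GL}_2(R_{(s)})$. So pole orders along $s=0$ agree in the two frames, and leading polar coefficients are simultaneously conjugate.

### Step 3. The function $\phi$

In the local frame at an irregular point, $s^k\eta^dB$ has no pole on either axis, so it is holomorphic. Its eigenvalues on $\eta=0$ are $\pm s^{k-m}$. Hence $k\ge m>0$. Define
$$\phi=-\det B_0\in\mathbb C(x)\setminus\{0\},\qquad F=\sqrt\phi .$$
At a point that is not irregular, $s^kB$ is holomorphic in the local frame, so $\phi$ has no pole there. At an irregular point, $F=O(\eta^{-d})$.

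In the reference frame write $A=s^{-l}(A_0+O(s))$, with $l\ge k$ as small as possible. The leading term of (5) gives $[A_0,B_0]=0$. Both matrices are traceless, so $A_0=a(x)B_0$. Equation (5) also gives $\operatorname{tr}(B\,\delta A)=\operatorname{tr}(B\,\partial_xB)$, that is,
$$\tfrac{2l}m\,a\phi\,s^{-k-l}+\cdots=\phi'\,s^{-2k}+\cdots .$$
If $l>k$, this gives $a=0$, contradicting minimality. Thus $l=k$ and
$$A_0=\frac mk\,\frac{F'}F\,B_0 . \tag{8}$$

It follows from (7) that $s^kC$ is holomorphic in the local frame at an irregular point. By (8), its eigenvalues on $s=0$ are $\pm(F+\frac mkDF)$. So $F+\frac mkDF$ is bounded near $\eta=0$.

The operator $1+\frac mkD$ multiplies $\eta^{-j}$ by $1-\frac{mj}{kd}$. For $0<j\le d$, this factor vanishes only when $k=m$ and $j=d$. Applying this to the Puiseux series of $F$ leaves two cases.

* **$k=m$.** Then $F=\pm\eta^{-d}+O(1)$ at each irregular point, the leading coefficient being given by (7). This is (a).
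* **$k>m$.** Then $\phi$ has no poles. So it is a nonzero constant, and $A_0=0$. We exclude this case in Step 5.

### Step 4. The recessive lines at $t=\infty$

Let $U=\mathbb P^1\setminus(S\cup\phi^{-1}(0))$. Let $V$ be the two-dimensional space of joint solutions on the universal cover of the product of $U$ with a small punctured $s$-disc. On that cover fix a determination $\alpha$ of $\arg(s^{-2k}\phi(x))$.

For fixed $x\in U$, the equation $\delta y=By$ has exponential factors $\exp(\pm(\frac mkF(x)s^{-k}+\cdots))$ at $s=0$. Let $\ell_j\subset V$ be its recessive line in the sector $|\alpha-2\pi j|<\pi$. By (A), $\ell_j\ne\ell_{j+1}$.

The line $\ell_j$ does not depend on $x$. Indeed, $s^kA$ is bounded in the local frame, so Grönwall's inequality gives, in a local coordinate,
$$|y(x',s)|\le|y(x,s)|\exp\big(c\,|x-x'|\,|s|^{-k}\big).$$
A solution recessive for $x$ therefore still decays for nearby $x'$.

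A loop in $U$ changes $\alpha$ by $2\pi$ times the winding number of $\phi$. So the lines $\ell_j$ obey rule (1) for $\psi=t^2\phi$.

### Step 5. Comparison at the irregular points

We use a standard cone argument. Call a real flow *split* if along its trajectories the equation is
$$\dot y=b\,(\sigma+E)\,y,\qquad b>0,\quad |E_{ij}|\le\tfrac14 .$$
Let $\Gamma=\{|y_1|\ge|y_2|\}$. For a nonzero solution, $\log|y_1|$ has derivative at least $b/2$ on $\Gamma$. Likewise $\log|y_2|$ has derivative at most $-b/2$ where $|y_2|\ge|y_1|$. Hence:

* a nonzero solution that enters $\Gamma$ stays in $\Gamma$ and does not tend to $0$;
* a solution that never enters $\Gamma$ is bounded.

Work in the local frame at an irregular point, and let $0\ne y\in\ell_j$. Note that the flow of $\delta$ moves $s$ radially towards $0$.

**The case $k>m$ is impossible.** Keep $s$ on the ray $\alpha=2\pi j$. The matrix $s^kC$ is holomorphic, with eigenvalues $\pm F\neq0$ at the origin. After a constant change of frame,
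$$C=|Fs^{-k}|\,(\sigma+E),\qquad |E_{ij}|\le\tfrac18\quad\text{for }|\eta|,|s|\le\rho,$$
for some $\rho>0$. So the flow of $v$ is split there.

Since $A_0=0$, we have $s^k(C-B)\to0$ uniformly on $|\eta|=\rho$. So the flow of $\delta$ is split on this circle for small $s$. As $y$ tends to $0$ along that flow, $y\notin\Gamma$ when $|\eta|=\rho$ and $s$ is small.

The forward trajectory $(\eta e^{r/d},se^{-r/m})$ of $v$ from any point with $0<|\eta|<\rho$ reaches the circle. Hence $y\notin\Gamma$ on the whole punctured disc, for small $s$. The ratio $y_1/y_2$ is thus bounded. It is single-valued by (1), since $\phi$ is constant. So it extends holomorphically to $\eta=0$. Because $C$ has no pole along $\eta=0$, transport by the complex flow of $v$ shows that $y_1/y_2$ is meromorphic at $\eta=0$ for all small $s\ne0$, on or off the ray.

Return to the original frame. The slope of $\ell_j$ is single-valued on $\mathbb P^1\setminus S$ and meromorphic at the irregular points. It is also meromorphic at the regular singular points, where $y$ is an eigenvector of the monodromy with moderate growth. So the slope is rational in $x$. The Galois group then preserves both $\ell_0$ and $\ell_1$ and is diagonal, contrary to hypothesis.

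**The case $k=m$.** Now $s^m\eta^dB$ is holomorphic with eigenvalues $\pm1$ at the origin, while $s^m\eta^dC$ vanishes there. After a constant change of frame,
$$B=t\eta^{-d}(\sigma+o(1)),\qquad B-C=t\eta^{-d}(\sigma+o(1))\qquad\text{as }(\eta,s)\to0 .$$
These are the matrices of $\delta$ and of $-D$.

Fix $\arg s$ and $\arg\eta$ so that $\alpha\to2\pi j$ as $\eta\to0$. Then $t\eta^{-d}$ is real. Exchange $y_1$ and $y_2$ if it is negative. For small $|\eta|$ and $|s|$, both flows are then split, and $|\alpha-2\pi j|<\pi$.

Since $y$ tends to $0$ along $\delta$, it lies outside $\Gamma$ on this whole quadrant. It is therefore bounded along $-D$, that is, as $\eta\to0$ with $s$ fixed. By (A), it is recessive there. So the lines $\ell_j$ obey rule (2) for $\psi=t^2\phi$.

### Step 6. Conclusion

We now have $k=m$, which proves (a). Fix a small $s\neq0$. By (1) and (2), the set $\{\ell_j\}$ is monodromy-invariant and contains all recessive lines of $A(\cdot,s)$. By (C), it has at least three elements.

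Let $\phi$ have order $e\ge0$ at a point that is not irregular. A linear map fixing three lines is scalar. So, by (1), the local monodromy there is scalar if and only if $\ell_{j+e}=\ell_j$ for all $j$. At a regular singular point this excludes $e=0$. At a zero outside $S$ it shows that $(\ell_j)$ is $e$-periodic, so $e\ge3$. This proves (b).

If $e=3$ occurs outside $S$, then $(\ell_j)$ is a 3-periodic sequence of three distinct lines. Hence there is a projective isomorphism sending $\ell_j$ to $\ell_j^0$ for all $j$. By (1) and (2), it identifies the data of $A(\cdot,s)$ with those of $(t^2\phi)^*\mathcal E$. The times agree by (a), so (B) gives (c). ∎

## 5. Apparent poles

When a simple pole has an integral exponent, the Hamiltonian form of the Garnier system also has solutions for which that pole is apparent. Such a solution consists of an isomonodromic family with that pole removed, an additional moving point $a$, and a horizontal line in the fibre over $a$ [DL, §5.3].

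No algebraic solution of this kind has Galois group $\mathrm{SL}_2(\mathbb C)$. The argument is that of [DL]. Suppose that the group is $\mathrm{SL}_2(\mathbb C)$, and move $a$ while fixing the other times. The systems are then all gauge equivalent to one fixed system. The gauge matrix is unique up to a scalar and solves linear equations with coefficients algebraic in $a$, so it can be chosen algebraic in $a$. The marked line thus gives a solution of the fixed system with algebraic slope. Its line has a finite orbit under the Galois group, which is impossible.

So the three solutions remain the only algebraic solutions of rank $N>1$ with Galois group $\mathrm{SL}_2(\mathbb C)$, which is the class counted in [DL]. In this wider setting, triangular groups must be regarded as classical, since a triangular family can be given any number of apparent poles marked by its invariant line. Without apparent poles no such convention is needed, as §§3–4 cover non-diagonal triangular groups too.
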